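\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\allowdisplaybreaks

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand{\musub}{\mu_{\mathrm{sub}}}
\newcommand{\mucon}{\mu_{\mathrm{con}}}
\newcommand{\cB}{\mathcal B}
\newcommand\blfootnote[1]{\begin{NoHyper}\renewcommand\thefootnote{}%
\footnote{#1}\addtocounter{footnote}{-1}\end{NoHyper}}

\title{Bounding local and global mean orders in arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

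\begin{document}
\parindent=0cm
\parskip=3pt
\maketitle

\begin{abstract}
For every connected graph, we prove that the local mean subtree order at a vertex is less than twice the global mean, and that the same holds for connected induced subgraphs. This inequality, conjectured for trees by Jamison, was known for trees and for sub-$k$-trees of $k$-trees. We then find its sharp form, which is new even for trees: local density $\ell$ forces global density at least $\frac23-\frac1{6\ell}-o(1)$, and this is best possible for each $\ell\in[\frac12,1]$. We also show that the largest local mean occurs only at vertices in at most two blocks. Finally, we disprove the contraction conjecture of Cambie, Jooken and Wagner, and answer their question comparing subtrees with connected sets in the negative.
\end{abstract}

\blfootnote{2020 Mathematics Subject Classification. Primary 05C05, 05C30, 05C35}
\blfootnote{Keywords: mean subtree order, connected sets, local mean, edge contraction}

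\section{Introduction}\label{sec:intro}

The average number of vertices in a subtree of a tree was first studied by Jamison~\cite{J83,J84}. Much of his work compares this \emph{global} mean with the \emph{local} mean at a vertex, in which only the subtrees through that vertex are counted. In a tree of order $n$ the first is at least $(n+2)/3$, and the second is at least $(n+1)/2$ and never smaller than the first. Several of his conjectures were settled decades later~\cite{VW10,WW16,LXWW23,W24}. Stephens and Oellermann~\cite{SO18} asked which of these results survive for $k$-trees, and Cambie, McCoy, Wagner and Yap~\cite{CMWY24} showed that the theorems of~\cite{VW10,WW16} do, with small changes.

We take up the same question for all connected graphs. Here there are two established notions. Chin, Gordon, MacPhee and Vincent~\cite{CGMV18} average over all subgraphs that are trees. Kroeker, Mol and Oellermann~\cite{KMO18} average over all \emph{connected sets}, that is, nonempty vertex sets that induce a connected subgraph. The following definition lets us treat both at once.

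\begin{definition}[admissible weight]
A real function $w$ on the connected sets of a graph $G$ is an \emph{admissible weight} if
\begin{enumerate}[\upshape(W1)]
\item $w(S)=1$ whenever $\abs S\le 2$;
\item $w(S)\le w(S')$ whenever $S\subseteq S'$;
\item $w(S)$ is the product of the weights of the vertex sets of the blocks of $G[S]$.
\end{enumerate}
\end{definition}

Summing over connected sets, put $N(G)=\sum_S w(S)$ and $R(G)=\sum_S w(S)\abs S$. Let $N(G;v)$ and $R(G;v)$ be the same sums restricted to the sets containing a vertex $v$. The \emph{global mean order} and the \emph{local mean order} at $v$ are
$$\mu(G)=\frac{R(G)}{N(G)}\qquad\text{and}\qquad\mu(G;v)=\frac{R(G;v)}{N(G;v)}.$$
Dividing them by the order of $G$ gives the global and local \emph{density}. The weight $w=1$ yields the mean order of a connected set, which we denote by $\mucon$. The number of spanning trees of $G[S]$ is also an admissible weight, and it yields the mean subtree order $\musub$. A third example is the number of connected spanning subgraphs of $G[S]$. All statements about $\mu$ without a subscript hold for every admissible weight.

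Vince and Wang~\cite{VW10} proved that trees without vertices of degree $2$ have global mean at least $n/2$, and an asymptotic version for $k$-trees appears in~\cite{CMWY24}. Our first result bounds the shortfall from $n/2$ in any graph. Let $\sigma(G)\le\binom n3$ be the number of $3$-element vertex sets in which one vertex separates the other two.

\begin{restatable}{theorem}{globalbound}\label{thr:global}
Every connected graph $G$ of order $n$ satisfies
$$\mu(G)\ge\frac n2+\frac{n-\sigma(G)}{2N(G)}.$$
\end{restatable}

Jamison~\cite{J83} asked whether a local mean of a tree is always at most twice the global mean. This was confirmed for trees by Wagner and Wang~\cite{WW16} and for $k$-trees, with computer assistance, in~\cite{CMWY24}. We show that no tree structure is needed.

\begin{restatable}{theorem}{factortwo}\label{thr:two}
For every connected graph $G$ and every vertex $v$, we have $\mu(G;v)<2\mu(G)$.
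\end{restatable}

The factor $2$ turns out to be one endpoint of a curve, whose other endpoint is the density $\frac13$ of a long path. The whole curve is given by the next theorem.

\begin{restatable}{theorem}{sharpcurve}\label{thr:curve}
For every connected graph $G$ of order $n$ and every vertex $v$,
$$\mu(G)\ge\frac{2n}3-\frac{n^2}{6\mu(G;v)}-O(\sqrt n\log n).$$
The implied constant is absolute, and the error term can be omitted if $G$ is a tree. Conversely, if $\frac12\le\ell\le1$ and $\frac23-\frac1{6\ell}\le g\le\ell$, then there are rooted trees of order tending to infinity whose global density tends to $g$ and whose local density at the root tends to $\ell$.
\end{restatable}

Together with Jamison's two lower bounds for the local mean, this determines all limiting pairs of a global and a local density of trees.

In a tree, the largest local mean occurs at a vertex of degree $1$ or $2$, and both cases arise~\cite{WW16}. The corresponding problem for $k$-trees is solved in~\cite{CMWY24}. In general graphs, the role of the degree is played by the number of blocks containing the vertex.

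\begin{restatable}{theorem}{maxlocal}\label{thr:max}
In a connected graph $G$, every vertex $v$ that maximizes $\mu(G;v)$ lies in at most two blocks.
\end{restatable}

Lastly, contracting an edge of a tree lowers the mean subtree order by at least $\frac13$. This was conjectured in~\cite{J84} and proved in~\cite{LXWW23,W24}. Cambie, Jooken and Wagner~\cite[Conj.~1.8]{CJW25} conjectured the same for all connected graphs. They also asked whether $\musub(G)\ge\mucon(G)$ always holds~\cite[Ques.~1.9]{CJW25}, as one might expect because larger sets carry more subtrees. Both statements fail by a linear amount.

\begin{restatable}{theorem}{counterexamples}\label{thr:counter}
For arbitrarily large $n$, there exist
\begin{enumerate}[\upshape(i)]
\item a unicyclic graph $G$ of order $n$ with an edge $e$ such that $\musub(G/e)>\musub(G)+n/600$;
\item a connected graph $G$ of order $n$ such that $\mucon(G)>\musub(G)+n/3100$.
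\end{enumerate}
\end{restatable}

\subsection{Related Results}

Two lower bounds for the global mean of a general graph precede Theorem~\ref{thr:global}. The first is due to Haslegrave and to Vince for connected sets, and to Cambie, Jooken and Wagner for subtrees.

\begin{theorem}[\cite{H22,V22,CJW25}]\label{thr:path}
For a connected graph $G$ of order $n$, both $\mucon(G)$ and $\musub(G)$ are at least $(n+2)/3$, with equality only for the path.
\end{theorem}

The second, by Chen and Ma, settles a conjecture of Vince.

\begin{theorem}[\cite{CM26}]\label{thr:CM}
Let $w=1$. If a connected graph $G$ of order $n$ is $2$-connected or has minimum degree at least $3$, then $2R(G)-nN(G)\ge n$.
\end{theorem}

Theorem~\ref{thr:global} contains the inequality of Theorem~\ref{thr:path} for $n\ge4$, because $N(G)\ge\binom{n+1}2$. Its case $\sigma(G)=0$ extends the $2$-connected part of Theorem~\ref{thr:CM} to all admissible weights. We use neither theorem, but we borrow some ideas from these papers. The quantity $2R-nN$ is the one studied in~\cite{CM26}. Extending a set by a chain of nested sets appears in the proofs of the local bound $(n+1)/2$ in~\cite{V22,CJW25}, and extending it along shortest paths appears in~\cite{H22}.

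The proofs of the factor $2$ in~\cite{WW16,CMWY24} first locate the maximum local mean and then use the recursive structure of the host graph. General graphs behave less regularly. For example, a local mean can be smaller than the global mean~\cite{KMO18}; see also~\cite{CJW25}. We argue differently, by comparing each of the two means with $\sigma(G)$.

{\bf Outline:} Section~\ref{sec:notation} fixes the notation. Theorem~\ref{thr:global} is proved in Section~\ref{sec:global}, Theorems~\ref{thr:two} and~\ref{thr:curve} in Section~\ref{sec:local}, Theorem~\ref{thr:max} in Section~\ref{sec:max}, and Theorem~\ref{thr:counter} in Section~\ref{sec:counter}. Two questions that we leave open are stated in Section~\ref{sec:conc}.

\section{Notation and Definitions}\label{sec:notation}

Throughout, $G$ is a finite simple connected graph with an admissible weight $w$, and connected induced subgraphs inherit the weight. We abbreviate $S\cup\{x\}$ to $S+x$. By (W1) and (W2), all weights are at least $1$. By (W3), we have $w(S\cup S')=w(S)w(S')$ if $S$ and $S'$ share exactly one vertex and no edge joins $S\setminus S'$ to $S'\setminus S$.

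A \emph{random set through $v$} is a connected set containing $v$, chosen with probability proportional to its weight. If $G$ has order $n$, the expected number of vertices that it misses is the \emph{defect}
$$\delta(G;v)=n-\mu(G;v).$$

A \emph{branch} at a vertex $x$ is the vertex set of a component of $G-x$. If $n\ge2$, the number of branches at $x$ equals the number of blocks containing $x$. A branch $C$ determines $x$, which is its only neighbor outside $C$. We write
$$G_C=G[C+x],\qquad W_C=N(G_C;x)-1,\qquad \delta_C=\delta(G_C;x).$$
The vertex $x$ \emph{separates} $y$ and $z$ if they lie in different branches at $x$. In that case the distance between $y$ and $z$ is strictly the largest of the three distances within $\{x,y,z\}$. So a triple has at most one separating vertex, and
\begin{equation}\label{eq:sigma}
\sigma(G)=\sum_x\sum_{\{C,C'\}}\abs C\abs{C'},
\end{equation}
where the inner sum runs over the unordered pairs of distinct branches at $x$.

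\begin{lemma}\label{lem:basic}
Let $G$ have order $n$, and let $v$ be a vertex.
\begin{enumerate}[\upshape(i)]
\item For $1\le j\le n$, there are at least $n-j+1$ connected sets of order $j$, and at least one contains $v$. In particular, $N(G)\ge\binom{n+1}2$, $N(G;v)\ge n$ and $N(G;v)\delta(G;v)\ge\binom n2$, and every branch satisfies $W_C\ge\abs C$.
\item Let $C$ be a branch at $x$ with $v\notin C$, and let $X$ be a random set through $v$. Given that $x\in X$, the set $X\cap(C+x)$ is a random set through $x$ in $G_C$, independent of $X\setminus C$. The expected value of $\abs{C\setminus X}$ is at least $\delta_C$, also after conditioning on any event that is implied by $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Starting from $v$ and adding one adjacent vertex at a time gives a set of each order. Applying this to a vertex that is not a cut vertex, and then deleting that vertex, gives the bound $n-j+1$ by induction. The first statement of (ii) follows from (W3). For the second, note that $X$ misses all of $C$ when $x\notin X$.
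\end{proof}

\section{A lower bound for the global mean order}\label{sec:global}

We begin with a double counting argument for
\globalbound*

\begin{proof}
Let $S$ be a connected set and $x$ a vertex. If $x\in S$, call the pair $(S,x)$ \emph{inner} if $G[S]-x$ has at least two components, and \emph{outer} otherwise. If $x\notin S$, call it \emph{near} if $x$ has a neighbor in $S$, and \emph{far} otherwise. Give each pair the weight $w(S)$, and let $\mathrm{In}$, $\mathrm{Out}$, $\mathrm{Near}$ and $\mathrm{Far}$ be the total weights of the four kinds. Then
$$2R(G)-nN(G)=\sum_Sw(S)\bigl(\abs S-(n-\abs S)\bigr)=(\mathrm{Out}-\mathrm{Near})+(\mathrm{In}-\mathrm{Far}).$$
The map $(S,x)\mapsto(S+x,x)$ sends near pairs injectively to outer pairs. It does not lower the weight, and its image avoids the $n$ outer pairs $(\{x\},x)$. Hence $\mathrm{Out}-\mathrm{Near}\ge n$, and it remains to show that
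\begin{equation}\label{eq:far}
\mathrm{Far}-\mathrm{In}\le\sigma(G).
\end{equation}

We have $\mathrm{Far}=\sum w(S)\abs C$, where the sum is over all $(S,C)$ such that $C$ is a component of the subgraph induced by the vertices far from $S$. Such a component has at least one neighbor outside itself, and all these neighbors are near $S$. We split the sum into two parts.

\textbf{Case 1:} $C$ has two distinct outside neighbors $x_1$ and $x_2$.

For $i\in\{1,2\}$ and $1\le j\le\abs C$, choose a connected set $Y\subseteq C$ of order $j$ that contains a neighbor of $x_i$. The set $X=S\cup\{x_i\}\cup Y$ is connected, and $G[X]-x_i$ has exactly the two components $S$ and $Y$. We thus obtain $2\abs C$ distinct inner pairs $(X,x_i)$, each of weight at least $w(S)$. The sets $S$ and $Y$ lie in the same branch of $G$ at $x_i$, because $S\cup\{x_{3-i}\}\cup C$ is connected.

An inner pair $(X,x)$ is obtained at most twice. Indeed, $S$ must be one of the two components of $G[X]-x$, the other one is $Y$, and $S$ and $Y$ determine $C$. So this case contributes to $\mathrm{Far}$ at most the total weight of those inner pairs $(X,x)$ in which $X$ meets only one branch at $x$.

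\textbf{Case 2:} $C$ has a single outside neighbor $x$.

Now $C$ is a branch at $x$, and $S$ lies in another branch $C'$ at $x$. Since $S+x$ is connected and $w(S)\le w(S+x)$, the possible sets $S\subseteq C'$ have total weight at most $W_{C'}$. So an unordered pair $\{C,C'\}$ of branches at $x$ contributes at most $W_{C'}\abs C+W_C\abs{C'}$ to $\mathrm{Far}$. The inner pairs $(X,x)$ in which $X$ meets exactly these two branches have total weight $W_CW_{C'}$, and none of them was used in Case 1. By Lemma~\ref{lem:basic}(i),
$$W_{C'}\abs C+W_C\abs{C'}-W_CW_{C'}=\abs C\abs{C'}-(W_C-\abs C)(W_{C'}-\abs{C'})\le\abs C\abs{C'}.$$
Summing over $x$ and $\{C,C'\}$ and using~\eqref{eq:sigma}, we obtain~\eqref{eq:far}.
\end{proof}

For $w=1$, equality holds for paths, cycles and complete graphs. A graph without vertices of degree $2$ has at least $2^{n/4}$ connected sets if $n\ge2$~\cite[Sec.~3]{H22b}, so it satisfies $\mu(G)\ge n/2-o(1)$. The term $o(1)$ is needed here: attaching a leaf to each vertex of $K_t$ gives $2R-nN=4t-2t^2$ for $w=1$.

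\section{Comparing the local and global mean orders}\label{sec:local}

\subsection{The factor two}

Our next goal is
\factortwo*

Theorem~\ref{thr:global} shows that $n-2\mu(G)<\sigma(G)/N(G)$. The following lemma says that the same quantity is a lower bound for the defect.

\begin{lemma}\label{lem:defect}
For every vertex $v$, we have $N(G)\,\delta(G;v)\ge\sigma(G)$.
\end{lemma}

\begin{proof}
Let $\cB$ be the family of all branches, at all vertices, that do not contain $v$. We first check that any two members are nested or disjoint. Let $C,C'\in\cB$ be distinct branches at $x$ and $x'$ respectively. If $x=x'$, they are disjoint. If $x'\in C$, then $V(G)\setminus C$ is connected, contains $v$ and avoids $x'$, so $C'\subsetneq C$. The case $x\in C'$ is symmetric. In the remaining case $C+x$ is connected, avoids $x'$ and is not contained in $C'$, so it is disjoint from $C'$. In particular, $C'\subsetneq C$ if and only if $x'\in C$, and the maximal members of $\cB$ are the branches at $v$.

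Call the maximal members of $\cB$ properly contained in $C$ the \emph{children} of $C$. Let $b_C$ be the sum of $\delta_{C'}$ over the children $C'$ of $C$, and put $e_C=\delta_C-b_C$. With all sums taken over members of $\cB$, telescoping gives
\begin{equation}\label{eq:telescope}
b_C=\sum_{C'\subsetneq C}e_{C'}\qquad\text{and}\qquad\delta(G;v)=\sum_{C}e_C.
\end{equation}

\begin{claim}\label{clm:branch}
Every $C\in\cB$ satisfies $e_C\ge0$ and $\abs C\le(1+W_C)e_C+b_C$.
\end{claim}

\begin{proof}
Let $C$ be a branch at $x$, and let $X$ be a random set through $x$ in $G_C$. With probability $1/(1+W_C)$ we have $X=\{x\}$, and $X$ misses $\abs C$ vertices. A child of $C$ is a branch of $G_C$ at some $x'\in C$, and $x'\in X$ implies $X\ne\{x\}$. The children are disjoint, so by Lemma~\ref{lem:basic}(ii), $X$ misses at least $b_C$ vertices on average when conditioned on $X\neq\{x\}$. Hence
$$(1+W_C)\delta_C\ge\abs C+W_Cb_C.$$
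This is the second inequality. The first follows because $b_C\le\abs C$.
\end{proof}

Write $a_C=n-\abs C$. If $x$ separates two vertices, then one of them lies in a branch $C\in\cB$ at $x$ and the other lies outside $C$. So $\sigma(G)\le\sum_Ca_C\abs C$. By Claim~\ref{clm:branch} and~\eqref{eq:telescope},
$$\sigma(G)\le\sum_Ce_C\Bigl(a_C(1+W_C)+\sum_{C''\supsetneq C}a_{C''}\Bigr)\le\sum_Ce_C\left(a_CW_C+\binom{a_C+1}2\right).$$
For the last step, note that the sets $C''\supsetneq C$ form a chain, so the numbers $a_{C''}$ are distinct positive integers smaller than $a_C$.

Finally, if $C$ is a branch at $x$, then $G-C$ is a connected graph of order $a_C$. By Lemma~\ref{lem:basic}(i),
$$N(G)\ge N(G-C;x)\,W_C+N(G-C)\ge a_CW_C+\binom{a_C+1}2.$$
Therefore $\sigma(G)\le N(G)\sum_Ce_C=N(G)\,\delta(G;v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:two}]
By Theorem~\ref{thr:global} and Lemma~\ref{lem:defect},
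\[2\mu(G)-\mu(G;v)=(2\mu(G)-n)+\delta(G;v)\ge\frac{n-\sigma(G)}{N(G)}+\frac{\sigma(G)}{N(G)}>0.\qedhere\]
\end{proof}

\subsection{The sharp bound}

We now turn to
\sharpcurve*

This needs a second lower bound for the defect, one that is exact for paths. Put
$$E(G)=R(G)-N(G)\qquad\text{and}\qquad E(G;v)=R(G;v)-N(G;v),$$
so that each set $S$ is counted with the factor $\abs S-1$. We also write
$$p_m=\binom{m+1}2,\qquad s_m=\sum_{i=1}^mi^2,\qquad t_m=\binom{m+2}3=(m+1)p_m-s_m.$$
For a path with $m$ edges and an end $v$, we have $E(G;v)=p_m$ and $E(G)=t_m$. Splitting this path at a vertex shows that, for $m=m_1+m_2$,
\begin{equation}\label{eq:split}
p_m=p_{m_1}+p_{m_2}+m_1m_2\qquad\text{and}\qquad t_m=t_{m_1}+t_{m_2}+m_2p_{m_1}+m_1p_{m_2}.
\end{equation}

\begin{lemma}\label{lem:bridges}
If $G$ has $m$ bridges, then every vertex $v$ satisfies
$$\delta(G;v)\bigl(E(G)+s_m\bigr)\ge p_m^2.$$
\end{lemma}

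\begin{proof}
Both factors on the left are nonnegative, so the statement is equivalent to
\begin{equation}\label{eq:theta}
E(G)+s_m+\theta^2\delta(G;v)\ge2\theta p_m\qquad\text{for all real }\theta.
\end{equation}
We use induction on the order $n$. The case $m=0$ is trivial, so let $m\ge1$.

\textbf{Case 1:} $v$ lies on a cycle.

Let $K$ be the set of vertices that can be reached from $v$ without using a bridge. Each component $C$ of $G-K$ is joined to $K$ by exactly one edge, and is thus a branch. Contract $K$ to a single vertex, again called $v$. This gives a smaller simple graph $G^*$ with $m$ bridges. The weight $w^*(S)=\prod_Cw(S\cap C)$, where $w(\emptyset)=1$, is admissible on $G^*$. Replacing $v$ by $K$ maps the connected sets of $G^*$ injectively to those of $G$, and lowers neither order nor weight. Hence $E(G)\ge E(G^*)$. By Lemma~\ref{lem:basic}(ii), we also have $\delta(G;v)\ge\sum_C\delta_C=\delta(G^*;v)$. The induction hypothesis for $G^*$ finishes this case.

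\textbf{Case 2:} $v$ has degree $1$.

Let $u$ be the neighbor of $v$, and let $G'=G-v$, which has $m-1$ bridges. Put $Q=1+N(G';u)$, $\delta'=\delta(G';u)$ and $\nu=\mu(G';u)$. Then $\delta'+\nu=n-1\ge m$, and
$$E(G)=E(G')+(Q-1)\nu,\qquad\delta(G;v)=\frac{(Q-1)\delta'+n-1}Q=\delta'+\frac\nu Q.$$
For $\theta\le\frac12$, inequality~\eqref{eq:theta} holds because $p_m\le s_m$. For $\theta>\frac12$, we use $Q+\theta^2/Q\ge2\theta$ and then apply~\eqref{eq:theta} to $G'$ with $\theta-1$ in place of $\theta$:
\begin{align*}
E(G)+s_m+\theta^2\delta(G;v)&\ge E(G')+s_{m-1}+m^2+\theta^2\delta'+(2\theta-1)\nu\\
&=\bigl(E(G')+s_{m-1}+(\theta-1)^2\delta'\bigr)+m^2+(2\theta-1)(\delta'+\nu)\\
&\ge(\theta-1)m(m-1)+m^2+(2\theta-1)m=2\theta p_m.
\end{align*}

\textbf{Case 3:} $v$ has degree at least $2$ and lies on no cycle.

Now $G$ is the union of two smaller connected graphs $G_1$ and $G_2$ that share only $v$. Let $G_i$ have $m_i\ge1$ bridges, so that $m=m_1+m_2$ and $G_i$ has at least $m_i+1$ vertices. Put
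$$\delta_i=\delta(G_i;v)>0,\qquad W_i=N(G_i;v)-1,\qquad M_i=\max\Bigl\{0,\ \frac{p_{m_i}}{\delta_i}-m_i-1\Bigr\}.$$
We claim that
\begin{equation}\label{eq:three}
W_i\ge m_i+M_i,\qquad E(G_i;v)\ge p_{m_i}+m_iM_i,\qquad E(G_i)\ge t_{m_i}+p_{m_i}M_i.
\end{equation}
If $M_i=0$, these follow from Lemma~\ref{lem:basic}(i). Otherwise $\delta_i(m_i+1+M_i)=p_{m_i}$, and in particular $\delta_i<m_i$. The first inequality then follows from $(1+W_i)\delta_i\ge p_{m_i}$, which holds by Lemma~\ref{lem:basic}(i). The second follows from
$$E(G_i;v)\ge(1+W_i)(m_i-\delta_i)\ge(m_i+1+M_i)(m_i-\delta_i)=p_{m_i}+m_iM_i,$$
and the third is the induction hypothesis $E(G_i)\ge p_{m_i}^2/\delta_i-s_{m_i}$.

Let $M=M_1+M_2$. Inserting~\eqref{eq:three}, dropping the terms with $M_1M_2$ and using~\eqref{eq:split}, we get
$$E(G)=E(G_1)+E(G_2)+W_2E(G_1;v)+W_1E(G_2;v)\ge t_m+p_mM.$$
That is, $E(G)+s_m\ge p_m(m+1+M)$. On the other hand, $\delta_i\ge p_{m_i}/(m_i+1+M_i)$. By the Cauchy--Schwarz inequality and $\frac{m_i}{m_i+1}\le\frac m{m+1}$,
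$$\delta(G;v)=\delta_1+\delta_2\ge\frac12\sum_{i=1}^2\frac{m_i^2}{m_i+\frac{m_i}{m_i+1}M_i}\ge\frac12\cdot\frac{m^2}{m+\frac m{m+1}M}=\frac{p_m}{m+1+M}.$$
Multiplying the two estimates completes the induction.
\end{proof}

To apply this lemma, we show that a graph whose density is noticeably below $\frac12$ has almost $n$ bridges.

\begin{lemma}\label{lem:structure}
Suppose that $G$ has order $n$ and exactly $n-1-h$ bridges, and that $\mu(G)=(\frac12-\varepsilon)n$ with $\varepsilon>0$. Then $\varepsilon h\le3\sqrt n\log_2n$.
\end{lemma}

\begin{proof}
Theorem~\ref{thr:global} gives $2\varepsilon nN(G)\le\sigma(G)\le n^3/6$, so $n\ge3$. Since $N(G)\ge n^2/2$, we obtain
$$N(G)\le\frac{n^2}{12\varepsilon}\qquad\text{and}\qquad\sigma(G)\ge\varepsilon n^3.$$
We may assume that $\varepsilon\ge1/n$, as otherwise $\varepsilon h<1$. Call a block \emph{large} if it has at least three vertices. Then $h=\sum(\abs B-1)$, summed over the large blocks $B$. We bound their number and their orders.

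Fix a rooted breadth-first spanning tree. In each large block, the vertex nearest to the root has at least two children within that block. So if there are $b$ large blocks, the tree has more than $b$ childless vertices. Deleting any subset of these leaves a connected set. Thus $2^b\le N(G)\le n^3$, and $b\le3\log_2n$.

Next, let $B$ be a large block and $y$ a vertex of $B$. Then $y$ lies in at least $\binom{\abs B}2$ connected subsets of $B$, as noted in~\cite[Lem.~3.2]{CM26}. Indeed, by the $st$-numbering theorem~\cite{ET76}, the vertices of $B$ can be ordered so that $y$ is first, a neighbor of $y$ is last, and every other vertex has both an earlier and a later neighbor. Deleting any interval that avoids $y$ leaves a connected set.

Some vertex $x$ separates at least $\varepsilon n^2$ pairs. Let $C$ be the branch at $x$ with $B\subseteq C+x$. Every pair separated by $x$ has a member outside $C$, so $n-\abs C\ge\varepsilon n$. Take $y$ to be the vertex of $B$ nearest to $x$, and add a fixed shortest path from $x$ to $y$ to each of the sets found above. This shows that $N(G_C;x)\ge\binom{\abs B}2$. Hence
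$$\frac{n^2}{12\varepsilon}\ge N(G)\ge N(G-C;x)\,N(G_C;x)\ge\varepsilon n\binom{\abs B}2,$$
and so $\abs B-1\le\sqrt n/\varepsilon$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:curve}]
Write $\mu=\mu(G)$ and $\lambda=\mu(G;v)$. If $\mu\ge n/2$ or $\lambda\le n/4$, the inequality holds trivially, without the error term. So assume that $\mu=(\frac12-\varepsilon)n$ with $\varepsilon>0$ and that $\lambda>n/4$. Let $G$ have $m=n-1-h$ bridges.

By Theorem~\ref{thr:global}, $(n-2\mu)N(G)\le\binom n3$. Since $E(G)=(\mu-1)N(G)$, $s_m\le s_{n-1}$ and $\mu\ge1$,
\begin{align*}
E(G)+s_m&\le\frac{n(n-1)}6\left(\frac{(\mu-1)(n-2)}{n-2\mu}+2n-1\right)\\
&=\frac{n(n-1)}6\cdot\frac{(n-1)(2n-3\mu)-3\mu+2}{n-2\mu}\le\frac{n(n-1)^2(2n-3\mu)}{6(n-2\mu)}.
\end{align*}
Moreover, by Bernoulli's inequality,
$$p_m^2\ge\binom n2^2\Bigl(1-\frac h{n-1}\Bigr)^4\ge\frac{n^2(n-1)^2}4\Bigl(1-\frac{8h}n\Bigr).$$
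Lemma~\ref{lem:bridges} therefore gives
$$(n-\lambda)(2n-3\mu)\ge\frac{3n}2(n-2\mu)-24\varepsilon nh,$$
which simplifies to $\lambda(2n-3\mu)\le n^2/2+24\varepsilon nh$. As $\lambda>n/4$, we conclude that
$$\mu\ge\frac{2n}3-\frac{n^2}{6\lambda}-32\varepsilon h.$$
For a tree $h=0$, and in general Lemma~\ref{lem:structure} bounds the last term.

For the converse, fix $\alpha,\beta\ge0$. Take a path $x_1\cdots x_t$ rooted at $x_1$. Attach two pendant paths with $\lfloor\sqrt{\alpha t}\rfloor$ new vertices each to $x_1$, and two with $\lfloor\sqrt{\beta t}\rfloor$ new vertices each to $x_t$. This tree has order $t+O(\sqrt t)$. A subtree containing $x_1$ can be continued into the paths at $x_1$ in $(\alpha+o(1))t$ ways, and similarly at $x_t$. Up to errors $o(t^2)$ and $o(t^3)$ respectively, the subtrees are counted as follows.
$$\begin{array}{l|cccc}
\text{intersection with }\{x_1,x_t\}&\emptyset&\{x_1\}&\{x_t\}&\{x_1,x_t\}\\\hline
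\text{number of subtrees}&t^2/2&\alpha t^2&\beta t^2&\alpha\beta t^2\\
\text{total order}&t^3/6&\alpha t^3/2&\beta t^3/2&\alpha\beta t^3
\end{array}$$
For the local mean at $x_1$, the number of continuations at $x_1$ cancels. So the two densities tend to
$$\ell=\frac{\frac12+\beta}{1+\beta}\qquad\text{and}\qquad g=\frac{\frac16+\frac{\alpha+\beta}2+\alpha\beta}{\frac12+\alpha+\beta+\alpha\beta}.$$
Every $\ell\in[\frac12,1)$ arises from some $\beta$. For $\alpha=0$ we get $g=\frac23-\frac1{6\ell}$, and $g\to\ell$ as $\alpha\to\infty$. By continuity, all values of $g$ in between occur. The pairs with $g=\ell$ or $\ell=1$ are limits of these, and are obtained by a diagonal argument.
\end{proof}

The pair $(g,\ell)=(\frac12,1)$ recovers the known fact that the factor $2$ is best possible already for trees.

\section{The maximum local mean order}\label{sec:max}

An averaging argument over one branch will give
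\maxlocal*

We first record three estimates for a single branch.

\begin{lemma}\label{lem:onebranch}
Let $C$ be a branch at $v$ with $\abs C=k$, and put $\lambda=\mu(G_C;v)$.
\begin{enumerate}[\upshape(i)]
\item We have $\lambda-1\le W_C/2$.
\item The sum of $w(X)(\abs X-\lambda)^2$ over the connected sets $X$ of $G_C$ containing $v$ is at least $\frac12\binom{k+2}3$.
\item For each $j$, the connected subsets of $C$ of order $j$ have total weight at most $W_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the sets of $G_C$ containing $v$, each of the orders $1,\ldots,k+1$ carries weight at least $1$. Hence
$$(1+W_C)(\lambda-1)\le\binom{k+1}2+(W_C-k)k\le\frac{W_C(W_C+1)}2,$$
where the last step uses $W_C\ge k$. This is (i). For the same reason, the sum in (ii) is at least $\sum_{j=1}^{k+1}(j-\lambda)^2\ge k(k+1)(k+2)/12$.

For (iii), extend each connected set $S\subseteq C$ of order $j$ by a shortest path from $S$ to $v$. The new vertices are strictly closer to $v$ than all vertices of $S$, so $S$ consists of the $j$ vertices of the extension farthest from $v$. The map is thus injective, and it does not lower the weight.
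\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:max}]
Suppose that there are at least three branches at $v$. Let $C$ be one for which $W=W_C$ is smallest, and let $C_1,\ldots,C_r$ be the others, where $r\ge2$. We will find a vertex of $C$ with a larger local mean than $v$. Put
$$k=\abs C,\quad c=\binom{k+2}3,\quad\lambda=\mu(G_C;v),\quad z=\frac12\sum_{i=1}^rW_{C_i},\quad Q=\prod_{i=1}^r(1+W_{C_i}).$$
Then $z\ge W\ge k$, and
$$Q\ge1+2z+\sum_{i<j}W_{C_i}W_{C_j}\ge1+2z+Wz.$$
A random set through $v$ meets the branches independently. By Lemma~\ref{lem:onebranch}(i), applied to each $C_i$, we get $\mu(G;v)\le\lambda+z<k+1+z$.

It is enough to show that
$$\Delta=\sum_{u\in C}N(G;u)\bigl(\mu(G;u)-\mu(G;v)\bigr)=\sum_Sw(S)\abs{S\cap C}\bigl(\abs S-\mu(G;v)\bigr)$$
is positive. By independence and Lemma~\ref{lem:onebranch}(ii), the sets $S$ containing $v$ contribute
$$Q\sum_Xw(X)(\abs X-1)(\abs X-\lambda)=Q\sum_Xw(X)(\abs X-\lambda)^2\ge\frac c2(1+2z+Wz),$$
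where $X$ runs over the connected sets of $G_C$ containing $v$. All other sets that contribute lie within $C$. Let $c_j$ be the total weight of those of order $j$. Since $\mu(G;v)<k+1+z$, we have $\Delta>0$ provided that
\begin{equation}\label{eq:maxgoal}
\sum_{j=1}^kc_j\,j\,(k+1-j+z)\le\frac c2(1+2z+Wz).
\end{equation}
Note that $\sum_{j=1}^kj(k+1-j)=c$.

If $k\ge4$, then $\binom{k+1}2\le c/2$. By Lemma~\ref{lem:onebranch}(iii), the left-hand side of~\eqref{eq:maxgoal} is at most $Wc+Wzc/2$. This suffices because $W\le z$.

If $k\le3$, then $G[C]$ is a path or a triangle. For a path, $c_j=k+1-j$. By the symmetry $j\mapsto k+1-j$, the left-hand side equals $\frac c2(k+1+2z)$, and we are done since $k\le Wz$. For a triangle, we have $c=10$, $c_1=c_2=3$, $c_3\le W$ and $z\ge W\ge4$. The left-hand side is at most $21+9z+3W+3Wz$, and the right-hand side exceeds this by $z+W(2z-3)-16>0$.
\end{proof}

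\section{Edge contraction and the two kinds of mean}\label{sec:counter}

It remains to prove
\counterexamples*

Both examples are built on a long cycle, of which a typical connected set misses one arc. Attaching a small graph to a vertex makes the arcs through that vertex less likely to be missed. If these arcs are shorter than average, the mean order goes down.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (0,0) circle (1.5);
\foreach \t in {30,90,150}{\draw[fill=black] (\t:1.5) circle (2.5pt);}
\foreach \t in {30,150}{
 \foreach \d in {-12,-4,4,12}{
  \draw (\t:1.5)--(\t+\d:2.4);
  \draw[fill=black] (\t+\d:2.4) circle (2.5pt);}}
\draw (90:1.5)--(80:2.3)--(100:2.3)--cycle;
\draw[fill=black] (80:2.3) circle (2.5pt);
\draw[fill=black] (100:2.3) circle (2.5pt);
\node at (90:1.15) {$v$};
\node at (30:1.15) {$y$};
\node at (150:1.15) {$x$};
\node at (60:1.8) {$a$};
\node at (120:1.8) {$a$};
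\node at (270:1.15) {$4a$};
\end{tikzpicture}
\caption{The graph $G_2$, with the lengths of the three parts of the long cycle}
\label{fig:counter}
\end{figure}

\begin{proof}
Let $a$ be large and $s=\lceil\sqrt a\rceil$. Take a cycle $Z$ of length $6a$, a vertex $v$ on it, and the two vertices $x,y$ at distance $a$ from $v$. Attach $s$ leaves to each of $x$ and $y$, and call the result $G_0$. Let $G_1$ arise from $G_0$ by attaching a pendant edge $e$ at $v$, and $G_2$ by attaching a triangle at $v$ instead; see Figure~\ref{fig:counter}. All three graphs have order $(6+o(1))a$, and $G_1/e=G_0$.

Let $q$ be the total weight of the sets through $v$ within the part attached at $v$. Then $q=1$ for $G_0$ and $q=2$ for $G_1$. For $G_2$, we have $q=4$ when counting connected sets and $q=6$ when counting subtrees. We compute the mean in all these cases at once, dividing every weight by $4^sq$.

After this division, the sets that miss $x$ or $y$ have total weight $O(a^22^{-s})=o(1)$, and the sets that contain all of $Z$ have total weight at most $6a$. Every other connected set misses exactly one nonempty arc of $Z$, and this arc avoids $x$ and $y$. The sets belonging to a given arc have total weight $1/q$ if the arc contains $v$, and $1$ otherwise. There are three kinds of arcs.
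\begin{itemize}
\item The long part of $Z$ has $4a-1$ interior vertices. It contains $\binom{4a}2=8a^2+O(a)$ arcs, of total order $\binom{4a+1}3=\frac{32}3a^3+O(a)$.
\item The two short parts have $a-1$ interior vertices each. They contain $2\binom a2=a^2+O(a)$ arcs, of total order $2\binom{a+1}3=\frac13a^3+O(a)$.
\item There are $a^2$ arcs containing $v$, of total order $a^3$.
\end{itemize}
So the mean number of vertices of $Z$ that are missed is $\frac{11+1/q}{9+1/q}\,a+O(1)$. The mean number of vertices outside $Z$ that are included is $s+O(1)$. The mean order is therefore
$$6a+s-\frac{11q+1}{9q+1}\,a+O(1).$$
It follows that
\begin{align*}
\musub(G_1/e)-\musub(G_1)&=\Bigl(\frac{23}{19}-\frac65\Bigr)a+O(1)=\frac a{95}+O(1),\\
\mucon(G_2)-\musub(G_2)&=\Bigl(\frac{67}{55}-\frac{45}{37}\Bigr)a+O(1)=\frac{4a}{2035}+O(1).
\end{align*}
Since $6\cdot95<600$ and $6\cdot2035/4<3100$, both inequalities hold for large $a$. One further leaf at $x$ in $G_0$ and $G_1$ does not affect the computation, and gives the two examples the same order.
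\end{proof}

\section{Conclusion}\label{sec:conc}

The two theorems of Wagner and Wang thus hold in all connected graphs, for subtrees and for connected sets, whereas Jamison's contraction inequality can fail as soon as there is one cycle. The error term in Theorem~\ref{thr:curve} comes from Case~1 of Lemma~\ref{lem:bridges}, where cycles are simply contracted. We have not been able to remove it.

\begin{problem}
Does $\mu(G)\ge\frac{2n}3-\frac{n^2}{6\mu(G;v)}$ hold for every connected graph $G$ of order $n$ and every vertex $v$?
\end{problem}

Our examples also leave the following conjecture from~\cite[Conj.~1.6]{CJW25} undecided.

\begin{problem}
Does every connected graph that contains a cycle have an edge $e$ on a cycle with $\musub(G-e)<\musub(G)$?
\end{problem}

\end{document}
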